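\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ep}{\varepsilon}
\newcommand{\bP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathsf D}
\newcommand{\sh}{\mathsf h}
\newcommand{\sk}{\mathsf k}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\wc}{\overset{d}{\longrightarrow}}
\DeclareMathOperator{\Cov}{Cov}
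\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Renormalized scaling limit of a long-range polymer]{Renormalized scaling limit of a long-range polymer in time-correlated random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60F05; 60H15; 82B44}
\keywords{Directed polymer, scaling limit, stochastic heat equation, fractional noise, renormalization}

\begin{abstract}
Consider a random walk attracted to a $\rho$-stable law, in an environment whose correlations in time decay like $|n|^{2H-2}$. For Gaussian disorder independent in space, Rang, Song and Wang found the scaling limit of the partition function when $H-\frac1{2\rho}>\frac12$. We show that the partition function divided by its mean converges for all $H\in(\frac12,1]$ and $\rho\in(1,2]$. The limit is a strictly positive renormalized solution of the fractional stochastic heat equation, and the normalization is needed exactly when $H-\frac1{2\rho}\le\frac12$. The result extends to a class of non-Gaussian environments and, under Dalang's condition, to spatially correlated environments in every dimension.
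\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A directed polymer is a random walk whose paths are reweighted by a random space-time potential; see \cite{Com}. In the intermediate disorder regime, the potential is weakened as the polymer grows, at a rate for which the partition function approaches a solution of a stochastic heat equation (SHE). Alberts, Khanin and Quastel \cite{AKQ} established this for i.i.d.\ disorder. Long-range walks were treated in \cite{CSZ}, spatial correlations in \cite{Rang}, and strongly mixing space-time environments in \cite{Par}. All these limits are It\^o solutions.

Long-range correlations in time change the limit, because the path interacts with itself once the disorder is averaged out. Stratonovich limits were obtained by Shen, Song, Sun and Xu \cite{SSSX} and by Rang, Song and Wang \cite{RSW}, in situations where this self-interaction stays finite. Recently Deya \cite{Deya} treated the simple random walk in a situation where it becomes finite after subtraction of its mean.

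In this paper we treat the model of \cite{RSW} for all values of its parameters. Our method compares annealed path measures from one scale to the next. It does not require the self-interaction to converge, even after centering.

\subsection{Notations and known results}

We write $\br n=\{1,\dots,n\}$, $[x]$ for the integer part, $\mu(F)=\int F\,d\mu$, and $\|Y\|_p$ for the $L^p$-norm. We also use the Orlicz norm $\|Y\|_{\exp}=\inf\{c>0:\E \e^{|Y|/c}\le2\}$, which dominates every $L^p$-norm up to a constant. The positive constants $C,c$ may change from line to line.

Let $S$ be a random walk on $\Z^d$ started at $0$, and let $\omega$ be an independent random field on $\Z\times\Z^d$. The backward point-to-line partition function is
\begin{equation}\label{e:Z}
Z^{(n)}_\omega(\beta,k)=\E_S\Big[\exp\Big(\beta\sum_{j=1}^n\omega(n+1-j,k+S_j)\Big)\Big].
\end{equation}

In \cite{RSW}, $d=1$, the walk is aperiodic and attracted to a $\rho$-stable law with $\rho\in(1,2]$, and $\omega$ is Gaussian and independent in space. Its temporal covariance is asymptotic to $|n|^{2H-2}$, with $H\in(\frac12,1]$. Put $\theta=H-\frac1{2\rho}$, which ranges over $(0,\frac34]$. Theorem~1.1 of \cite{RSW} says that, if $\theta>\frac12$, then $Z^{(N)}_\omega(\beta N^{-\theta},N^{1/\rho}x)$ converges in law to the Stratonovich solution of the SHE at $(1,x)$. For the other parameters, \cite[Theorem~1.2]{RSW} obtains the It\^o--Skorohod solution from a different partition function, in which the weight of each path is Wick ordered.

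The closest later work is \cite{Deya}. It concerns the simple random walk on $\Z$, so that $\rho=2$, in a discrete fractional Gaussian noise that is white or positively correlated in space. In the notation below, its parameters satisfy $\frac14<\theta<\frac12$. After multiplication by an explicit exponential factor, the field \eqref{e:Z} is shown to converge in law, locally uniformly, to a renormalized solution of the SHE. Such solutions were studied earlier, for $\rho=2$, in \cite{CDOT1,CDOT2}.

\subsection{Model description}\label{sec:model}

The steps of $S$ are i.i.d., their possible values generate the group $\Z^d$, and
\begin{equation}\label{e:walk}
n^{-1/\rho}S_n\wc X_1,\qquad \E\, \e^{i\xi\cdot X_t}=\e^{-c_\rho t|\xi|^\rho},
\end{equation}
where $X$ is the isotropic stable process of index $\rho\in(0,2]$. Periodic walks are allowed. We write $P_n(x)=\PP(S_n=x)$.

The field $\omega$ is centered and stationary, with covariance
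\[
\E[\omega(n,k)\omega(n',k')]=\gamma(n-n')\Gamma(k-k'),\qquad \gamma(n)\sim|n|^{2H-2}\quad(|n|\to\infty),
\]
where $\gamma$ and $\Gamma$ are even. Set $\bar\gamma(n)=(1+|n|)^{2H-2}$. There are two cases.
\begin{itemize}
\item[(W)] $d=1$ and $\Gamma=\mathbf 1_{\{0\}}$. We then put $\alpha=1$ and $\bar\Gamma=\Gamma$.
\item[(R)] $d\ge1$ and $\Gamma(k)\sim|k|^{-\alpha}$ with $0<\alpha<d$. We then put $\bar\Gamma(k)=(1+|k|)^{-\alpha}$. If $\alpha>1$, we assume that the laws of $S$ and $\omega$ are invariant under $k\mapsto-k$.
\end{itemize}
Throughout the paper $\beta>0$ is arbitrary and
\begin{equation}\label{e:con}
H\in(\tfrac12,1],\qquad \alpha<\rho .
\end{equation}
In case (W) this is the whole range $H\in(\frac12,1]$, $\rho\in(1,2]$. We set
\begin{equation}\label{e:exponents}
\theta=H-\frac{\alpha}{2\rho},\qquad \kappa=1-\frac\alpha\rho,\qquad \hat\beta_N=\beta N^{-\theta},\qquad\text{so that}\quad 2\theta=\kappa+2H-1>\kappa>0 .
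\end{equation}

For a finitely supported $h$, let $\omega(h)=\sum_z h(z)\omega(z)$ and $\Lambda(h)=\log\E\,\e^{\omega(h)}$. Let $\Cov_h$ be the covariance under the tilted law $\e^{\omega(h)-\Lambda(h)}d\PP$. Denote by $\mathcal H_{N,R}$ the set of finitely supported $h$ with $\sum_k|h(n,k)|\le RN^{-\theta}\mathbf 1_{\{|n|\le RN\}}$ for all $n$. In place of Gaussianity we assume that small tilts hardly change the covariance.
\begin{itemize}
\item[(T)] For every $R$, the function $\Lambda$ is finite on $\mathcal H_{N,R}$ for large $N$, and
\[
\lim_{N\to\infty}\ \sup_{h\in\mathcal H_{N,R}}\ \sup_{n,k,n',k'}
\frac{|\Cov_h(\omega(n,k),\omega(n',k'))-\gamma(n-n')\Gamma(k-k')|}{\bar\gamma(n-n')\bar\Gamma(k-k')}=0 .
\]
\end{itemize}

\begin{remark}\label{rem:T}
For Gaussian fields the numerator vanishes, so the models of \cite{RSW} and \cite{Deya} are included. For $H<1$, condition (T) also holds for moving averages $\omega=f*\xi$ with a covariance as above. Here the $\xi(z)$ are i.i.d.\ and centered, $\phi(s)=\log\E\e^{s\xi(0)}$ is finite near $0$, and
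\[
|f(n,k)|\le C(1+|n|)^{H-3/2}f_1(k),
\]
with $f_1=\mathbf 1_{\{0\}}$ in case (W) and $f_1(k)=(1+|k|)^{-(d+\alpha)/2}$ in case (R). Indeed,
\[
\Cov_h(\omega(z),\omega(z'))=\sum_y f(z-y)f(z'-y)\,\phi''\Big(\sum_x h(x)f(x-y)\Big).
\]
The argument of $\phi''$ is $O(N^{H-1/2-\theta})=O(N^{-\kappa/2})$ on $\mathcal H_{N,R}$, and $\sum_y|f(z-y)f(z'-y)|$ is bounded by a constant times the denominator in (T).
\end{remark}

\subsection{Main result, strategy and discussions}

Let $\dot W$ be the centered Gaussian noise on $\R\times\R^d$ with covariance $|t-s|^{2H-2}\Gamma_\infty(x-y)$, where $\Gamma_\infty=\delta_0$ in case (W) and $\Gamma_\infty=|\cdot|^{-\alpha}$ in case (R). A \emph{mollifier} is a product $\varphi(t,x)=\varphi^0(t)\varphi^1(x)$ of smooth, even, compactly supported probability densities. Put $\varphi_\ep=\ep^{-1-d}\varphi(\cdot/\ep)$ and $\dot W_\ep=\varphi_\ep*\dot W$, and define
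\[
U_\ep(t,x)=\E_X\exp\Big(\beta\int_0^t\dot W_\ep(t-s,x+X_s)\,ds\Big),\qquad C_\ep=\log\E U_\ep(1,0).
\]
Then $u_\ep(t,x)=\e^{-C_\ep t}U_\ep(t,x)$ is the Feynman--Kac solution of
\begin{equation}\label{e:SHE}
\partial_tu_\ep=-c_\rho(-\Delta)^{\rho/2}u_\ep+(\beta\dot W_\ep-C_\ep)u_\ep,\qquad u_\ep(0,\cdot)=1 .
\end{equation}

\begin{theorem}\label{thm:cont}
Assume \eqref{e:con}. For every $(t,x)\in[0,1]\times\R^d$ and every $p<\infty$, $u_\ep(t,x)$ converges in $L^p$ as $\ep\to0$. The limit $u(t,x)$ does not depend on the mollifier. It is almost surely strictly positive, and it has positive variance if $t>0$.
\end{theorem}

We call $u$ the \emph{renormalized solution}. Its discrete counterpart is
\[
\cU_N(n,k)=\e^{-\lambda_Nn}Z^{(n)}_\omega(\hat\beta_N,k)\quad(0\le n\le N),\qquad \lambda_N=\frac1N\log\E Z_\omega^{(N)}(\hat\beta_N,0).
\]
The following is our main result.

\begin{theorem}\label{thm:main}
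Let $S$ and $\omega$ be as in Section~\ref{sec:model}, and assume \eqref{e:con} and {\rm(T)}. If $(n_N/N,k_N/N^{1/\rho})\to(t,x)$, then $\cU_N(n_N,k_N)\wc u(t,x)$. The convergence holds jointly for finitely many points, and all mixed moments converge. In particular,
\[
\frac{Z^{(N)}_\omega(\hat\beta_N,[N^{1/\rho}x])}{\E Z^{(N)}_\omega(\hat\beta_N,0)}\wc u(1,x).
\]
If $\omega$ is Gaussian, the multilinear interpolation of $(t,x)\mapsto\cU_N(Nt,N^{1/\rho}x)$ converges in law to a continuous version of $u$, in $C([0,1]\times\R^d)$ with the locally uniform topology.
\end{theorem}

The next result shows that the condition $\theta>\frac12$ of \cite{RSW} is sharp for the partition function without normalization. For $\theta>\frac12$, let $u^{\rm Str}$ be the Stratonovich solution, given by the Feynman--Kac formula of \cite{HNS,Song,RSW}.

\begin{theorem}\label{thm:sharp}
Under the assumptions of Theorem~\ref{thm:main}, write $Z_N=Z^{(N)}_\omega(\hat\beta_N,[N^{1/\rho}x])$.
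\begin{itemize}
\item[(a)] If $\theta\le\frac12$, then $Z_N\to\infty$ in probability.
\item[(b)] If $\theta>\frac12$, then $Z_N\wc u^{\rm Str}(1,x)$, and $u(t,x)=u^{\rm Str}(t,x)/(\E u^{\rm Str}(1,0))^t$.
\end{itemize}
In case {\rm(W)}, part {\rm(b)} remains true without {\rm(T)} if the sequences $\omega(\cdot,k)$, $k\in\Z$, are independent and sub-Gaussian, in the sense that for all finitely supported $f$,
\begin{equation}\label{e:SG}
\log\E\exp\Big(\sum_nf(n)\omega(n,k)\Big)\le C\sum_{n,n'}\bar\gamma(n-n')|f(n)f(n')| .
\end{equation}
\end{theorem}

Here is the idea of the proofs. Two adjacent pieces of path of length $\tau N$ interact with a strength of order $\tau^{2\theta}$, and there are $1/\tau$ such pairs. This scale therefore contributes about $\tau^{2\theta-1}$ to the mean of the self-interaction and $\tau^{4\theta-1}$ to its variance. The first count explains the threshold $\frac12$ in \cite{RSW}. The second explains why centering, as in \cite{Deya}, cannot be expected to suffice when $\theta\le\frac14$. In case (W), such parameters exist for every $\rho<2$.

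We work instead with the annealed path measure. At each scale it is a small perturbation of the concatenation of $M$ independent annealed paths of the preceding scale. We introduce a transport distance in which concatenation is Lipschitz with constant $CM^\kappa$. The strength of the perturbation grows by the factor $M^{2\theta}$ from one scale to the next. Since $2\theta>\kappa$, which is exactly the condition $H>\frac12$, the influence of small scales decays geometrically. The same induction gives exponential moments for occupation times. We deduce that mollifying the disorder changes $\cU_N$ little in $L^2$, uniformly in large $N$. The mollified model converges by a central limit theorem.

We close the introduction with some remarks.

\noindent{\bf(i)} Case (R) provides the extension to dimension $1+d$ proposed in \cite[Section~1.3(iv)]{RSW}. Our condition $\alpha<\rho$ is Dalang's condition, which is quoted there for the It\^o--Skorohod solution. The last assertion of Theorem~\ref{thm:sharp} proves the conjecture of \cite[Section~1.3(v)]{RSW} for Theorem~1.1 of that paper, when ``sub-Gaussian'' is read as \eqref{e:SG} for a stationary field.

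\noindent{\bf(ii)} By \eqref{e:superadd} below, $\log\E u(t,0)$ is not linear in $t$. Hence $u$ is never of the form $\e^{ct}$ times the It\^o--Skorohod solution.

\noindent{\bf(iii)} Decomposing self-intersections into mutual intersections of blocks goes back to Varadhan \cite{Var} and Le Gall \cite{LG}, and is also used in \cite{Deya}. Polymer measures beyond the reach of centering were constructed by Westwater \cite{Wes} and Bolthausen \cite{Bol}, for repulsive Brownian paths in $\R^3$. Lemma~\ref{lem:concat} is in the spirit of Zolotarev's ideal metrics \cite{Zol}, and Lemma~\ref{lem:khas} adapts Khas'minskii's argument \cite{Kha}. As in \cite{Deya}, tightness uses hypercontractivity. For $\rho=2$, regularity structures \cite{Hai,BCCH} give a general local theory for the renormalization of \eqref{e:SHE}. A related ultraviolet problem for polaron Hamiltonians was solved in its whole subcritical range by Lampart \cite{Lam}. We use neither theory.

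\noindent{\bf(iv)} Our counterterm is defined through the mean, whereas that of \cite{Deya} is explicit. We prove tightness only for Gaussian disorder, and we do not claim that \eqref{e:SG} can replace (T) when $\theta\le\frac12$.

Section~\ref{sec:annealed} studies the annealed measure. The three theorems are proved in Section~\ref{sec:weak}. Appendix~\ref{sec:app} contains the estimates on the free walk and an elementary lemma.

\section{On the annealed polymer}\label{sec:annealed}

In this section $n\le N$ and $b_n=(n/N)^{2\theta}$.

\subsection{Interactions and a distance between path measures}

A \emph{graph} is a subset of $\br N\times\Z^d$ with at most one point at each time. A path $w\in\Omega_n=(\Z^d)^n$, with $w_0=0$, is identified with the graph $\{(i,w_i):i\in\br n\}$. Let $\bP_n$ be the law of $S$ on $\Omega_n$. Given a symmetric probability $\chi$ on $\Z^d$, put
\begin{equation}\label{e:J}
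J(A,A')=N^{-2\theta}\sum_{(i,x)\in A}\ \sum_{(j,y)\in A'}\bar\gamma(i-j)\,(\chi*\bar\Gamma)(x-y).
\end{equation}
Fix a constant $C_*$. The constants below may depend on $C_*$, but not on $N$ or $\chi$.

\begin{Def}
An \emph{interaction} is a real function $V$ on graphs, with $V(\emptyset)=0$, which is invariant under space-time translations, and under spatial reflection if $\alpha>1$, and which satisfies, for some $\chi$,
\begin{equation}\label{e:inter}
|V(A\cup A'\cup A'')-V(A\cup A'')-V(A'\cup A'')+V(A'')|\le C_*J(A,A')
\end{equation}
whenever $A,A',A''$ have disjoint sets of times. We set $z_n=\bP_n(\e^V)$ and $\nu_n=\e^V\bP_n/z_n$.
\end{Def}

A decomposition $n=n_1+\dots+n_\ell$ cuts a path into \emph{blocks}. With $t_j=n_1+\dots+n_j$, the $j$th block has time interval $B_j=(t_{j-1},t_j]\cap\Z$, graph $A_j$, and increments $w^j=(w_{t_{j-1}+i}-w_{t_{j-1}})_{i\in\br{n_j}}$. This identifies $\Omega_n$ with $\prod_j\Omega_{n_j}$, and
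\begin{equation}\label{e:factor}
\nu_n=\frac{\e^I\,\Pi}{\Pi(\e^I)},\quad z_n=\Pi(\e^I)\prod_jz_{n_j},\qquad\text{where}\quad \Pi=\bigotimes_j\nu_{n_j},\quad I=V(w)-\sum_jV(A_j).
\end{equation}
By \eqref{e:inter}, $|I|\le C_*\sum_{j<l}J(A_j,A_l)$. We call the decomposition \emph{balanced} if the $n_j$ differ by at most one. In that case $n/(2\ell)\le n_j\le 2n/\ell$ and $n_j\le 2n_l$.

We use two weights,
\[
v_n(x)=1+|x|^\alpha n^{-\alpha/\rho},\qquad \pi_n(i)=n^{1-2H}\big(i^{2H-2}+(n+1-i)^{2H-2}\big).
\]
Note that $\pi_n(i)\ge2/n$ and $\sum_{i\le n}\pi_n(i)\le C$. On $\Omega_n$ we write $v_n(w)=v_n(w_n)$. Since $\alpha<2$,
\begin{equation}\label{e:v}
v_n(x+y)\le2v_n(x)v_n(y),\qquad v_n(w)\le\ell\sum_jv_{n_j}(w^j)\le\ell^2\prod_jv_{n_j}(w^j).
\end{equation}
For a signed measure $\sigma$ on $\Z^d$, let $\|\sigma\|_{(n)}=\sum_x|\sigma(x)|v_n(x)$. This norm decreases in $n$.

Let $\sh_n(w,\tilde w)=\sum_i\pi_n(i)\mathbf 1_{\{w_i\ne\tilde w_i\}}$. Let $\cF_n$ be the class of functions $F$ on $\Omega_n$ such that
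\[
|F(w)|\le v_n(w),\qquad\text{and}\qquad |F(w)-F(\tilde w)|\le v_n(w)\,\sh_n(w,\tilde w)\quad\text{if }w_n=\tilde w_n .
\]
Our distance is
\[
\sD_n(\mu,\mu')=\sup_{F\in\cF_n}|\mu(F)-\mu'(F)| .
\]
It dominates the $\|\cdot\|_{(n)}$-distance between the laws of the endpoint.

Finally, in case (W) put $\alpha'=1$ and $G=\bar\Gamma$. In case (R) fix $\alpha'\in(\alpha,\rho\wedge d)$ and put $G(x)=(1+|x|)^{-\alpha'}$. Let $\kappa'=1-\alpha'/\rho>0$. Then
\begin{equation}\label{e:G}
n^{-\kappa}\bar\Gamma\le n^{-1}+n^{-\kappa'}G,\qquad \sup_x\E\,G(S_n-x)\le Cn^{\kappa'-1},
\end{equation}
the second bound being part of Lemma~\ref{lem:walk}(i). An \emph{occupation functional} on $\Omega_n$ is a function of one of the forms
\[
L(w)=n^{-\kappa'}\sum_{i=1}^nG(w_i-x_i)\quad\text{(forward)},\qquad L(w)=n^{-\kappa'}\sum_{i=1}^nG(w_i-w_n-x_i)\quad\text{(backward)},
\]
with arbitrary $x_1,\dots,x_n\in\Z^d$. A bound involving $L$ is always meant for all occupation functionals.

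\subsection{Concatenation of independent blocks}

In this subsection $n=n_1+\dots+n_M$ is balanced. The probability measures $\mu_j,\mu_j'$ on $\Omega_{n_j}$ are absolutely continuous with respect to $\bP_{n_j}$, and symmetric if $\alpha>1$.

\begin{lemma}\label{lem:concat}
There is $C_0\ge1$ with the following property. For every $M\ge2$ there are $n_0\in\mathbb N$ and $\delta\in(0,M^{-2}]$ such that, if $n\ge Mn_0$ and all $\mu_j,\mu_j'$ are within distance $\delta$ of $\bP_{n_j}$, then
\[
\sD_n\Big(\bigotimes_j\mu_j,\bigotimes_j\mu_j'\Big)\le C_0M^\kappa\max_j\sD_{n_j}(\mu_j,\mu_j').
\]
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $M$. Let $D$ be the maximum on the right. The difference of the two products is $\sum_j\Sigma_j$, where
\[
\Sigma_j=\mu_1\otimes\dots\otimes\mu_{j-1}\otimes(\mu_j-\mu_j')\otimes\mu'_{j+1}\otimes\dots\otimes\mu'_M .
\]
Fix $j$. Let $\sigma$ be the endpoint marginal of $\mu_j-\mu_j'$, and let $q_l$, $l\neq j$, be the endpoint laws of the other factors. Then $\|\sigma\|_{(n_j)}\le D$.

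Let $q$ be a convolution of $k\ge1$ of the $q_l$, and let $r\ge kn_j/2$ be the total length of these blocks. By \eqref{e:v}, $\|q-P_r\|_{(r)}\le C_M\delta$. By Lemma~\ref{lem:walk}(i) we can thus choose $n_0$ and $\delta$ so that $\|q-g_r\|_{(r)}\le1/M$, where $g_r$ is the discretized stable density \eqref{e:gr}. Lemma~\ref{lem:walk}(ii) now gives
\begin{equation}\label{e:smooth}
\|q\|_{(n)}\le C,\qquad \|\sigma*q\|_{(n)}\le C\big((n_j/r)^{\alpha/\rho}+M^{-1}\big)D\le C(k+1)^{-\alpha/\rho}D .
\end{equation}
The resulting bounds also hold for $k=0$, with $q=\delta_0$.

For $i\in\br{n_l}$ we have $t_{l-1}+i\ge li/2$, and similarly from the other end of $\br n$. Hence
\begin{equation}\label{e:pi}
\pi_n(t_{l-1}+i)\le C\pi_M(l)\,\pi_{n_l}(i).
\end{equation}

Let $F\in\cF_n$. For $l\ge j$, let $\Theta_lw$ be obtained from $w$ by setting $w_i=0$ for all $i\in(B_j\cup\dots\cup B_l)\setminus\{n\}$, and let $\Theta_{j-1}w=w$. Write
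\[
F=\sum_{l=j}^MF_l+F\circ\Theta_M,\qquad F_l=F\circ\Theta_{l-1}-F\circ\Theta_l .
\]
By \eqref{e:pi}, $|F_l|\le C\pi_M(l)v_n$. For $l>j$, the function $F_l$ depends on $w^j,\dots,w^{l-1}$ only through the sum of their endpoints. So \eqref{e:v} and \eqref{e:smooth} give
\[
|\Sigma_j(F_l)|\le C\pi_M(l)(l-j)^{-\alpha/\rho}D .
\]
For the same reason, $|\Sigma_j(F\circ\Theta_M)|\le C(M+1-j)^{-\alpha/\rho}D$.

It remains to consider $F_j$. A change of $w^j$ that preserves its endpoint leaves $\Theta_jw$ unchanged, and changes $w$ only on $B_j$. By \eqref{e:v}, \eqref{e:smooth} and \eqref{e:pi}, integrating $F_j$ over the other blocks therefore gives a function in $C\pi_M(j)\cF_{n_j}$. Thus $|\Sigma_j(F_j)|\le C\pi_M(j)D$.

We sum over $j$ and $l$, using $\sum_l\pi_M(l)\le C$ and $\sum_{k\le M}k^{-\alpha/\rho}\le CM^\kappa$.
\end{proof}

\begin{lemma}\label{lem:khas}
There are $M_0$ and $a_0>0$ such that the following holds for $M\ge M_0$ and $0<a\le a_0$. If $\mu_j(\e^{aL})\le4$ and $\sD_{n_j}(\mu_j,\bP_{n_j})\le M^{-2}$ for all $j$, then $\Pi=\bigotimes_j\mu_j$ satisfies $\Pi(\e^{2aL})\le2$. If moreover $\mu_j(v_{n_j}\e^{aL})\le K$ for all $j$, then $\Pi(v_n\e^{2aL})\le M^24^MK$.
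\end{lemma}

\begin{proof}
We treat a forward functional; for a backward one, reverse the order of the blocks. Let $\mathcal G_i$ be generated by $w^1,\dots,w^i$. Write $2aL=\sum_j\zeta_j$, where $\zeta_j$ collects the times in $B_j$. Given $\mathcal G_{j-1}$, we have $\zeta_j\le s\,aL_j(w^j)$ for a forward functional $L_j$, where $s=2(2/M)^{\kappa'}$. We take $M_0$ so large that $s\le1$. Jensen's inequality gives $\Pi[\zeta_j|\mathcal G_{j-1}]\le 2s$.

Let $j\ge i+2$ and $r=t_{j-1}-t_i$. The law of $w_{t_{j-1}}-w_{t_i}$ is within $1/M$ of $P_r$ in $\ell^1$. So \eqref{e:G} gives
\[
\Pi[\zeta_j|\mathcal G_i]\le Ca\,n^{-\kappa'}n_jr^{\kappa'-1}+\frac{2s}M\le CaM^{-\kappa'}(j-i-1)^{\kappa'-1}+\frac{2s}M .
\]
It follows that $\sum_{j>i}\Pi[\zeta_j|\mathcal G_i]\le Ca+4s$, with $C$ independent of $M$ and $a$.

For $y\ge0$ we have $\e^{sy}-1\le2sy+\e^{y+1-1/s}$, as one sees by separating $sy\le1$ from $sy>1$. Hence, for all $i\ge0$,
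\[
\sum_{j>i}\Pi[\e^{\zeta_j}-1\,|\,\mathcal G_i]\le2Ca+8s+4M\e^{1-1/s}\le\tfrac12,
\]
provided $a_0$ is small and $M_0$ is large. Expand $\prod_j(1+(\e^{\zeta_j}-1))$. By successive conditioning, the terms with $k$ nontrivial factors have total expectation at most $2^{-k}$. This proves the first bound. For the second, use $v_n\le M\sum_jv_{n_j}$ and $\zeta_j\le aL_j$, and integrate the blocks from the last to the first.
\end{proof}

\subsection{Interaction between blocks}

\begin{lemma}\label{lem:blocks}
Consider $p$ paths of length $n\le N$, cut into $\ell$ blocks altogether. Suppose that the increments of the blocks are independent, with laws $\mu$ satisfying $\mu(\e^{aL})\le K$. Let $\cJ$ be the sum of $J$ over all pairs of distinct blocks. Fix the increments of one block $A$ at an arbitrary value. Then the following hold, with $C=C(a,K)$.
\begin{itemize}
\item[(a)] If $A|_T$ is the part of $A$ with times in a set $T$, and $A'$ is another block, with time interval $B$, then
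\[
\|J(A|_T,A')\|_{\exp}\le CN^{-2\theta}n^\kappa\max_{j\in B}\sum_{i\in T}\bar\gamma(i-j)\le Cb_n(|T|/n)^{2H-1}.
\]
\item[(b)] $\|\cJ\|_{\exp}\le C\ell^2b_n$.
\item[(c)] For every $s>0$ there is $\tau=\tau(a,K,p,s)>0$ such that $\E\,\e^{s\cJ}\le2^\ell$ if all blocks have length at most $\tau N$.
\end{itemize}
\end{lemma}

\begin{proof}
Reveal the blocks in the following order: first $A$, then the later blocks of its path in increasing order, then the earlier ones in decreasing order, and then each remaining path in increasing order. When a block is about to be revealed, one of its two ends has a known position relative to everything revealed so far.

Let $\{(j,y_j):j\in B\}$ be this block, and let $\{(i,x_i):i\in T\}$ be a subset of the revealed part of one path. We claim that, conditionally on the revealed increments, every kernel $\sk\ge0$ satisfies
\begin{equation}\label{e:basic}
\Big\|\sum_{i\in T,\,j\in B}\sk(i,j)(\chi*\bar\Gamma)(x_i-y_j)\Big\|_{\exp}\le C|B|^\kappa\max_{j\in B}\sum_{i\in T}\sk(i,j).
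\end{equation}
Indeed, put the known end at the origin and call the maximum $m$. The sum is at most $m\sum_j\int\bar\Gamma(y_j-x)\,\eta_j(dx)$, for probability measures $\eta_j$ determined by the revealed increments. By \eqref{e:G}, this is at most $m|B|^\kappa$ times an average of functions $1+L$ of the new increments. Jensen's inequality gives \eqref{e:basic}.

Now $\sum_{i\in T}\bar\gamma(i-j)\le C|T|^{2H-1}$. So (a) and (b) follow from \eqref{e:basic} and \eqref{e:exponents}. In (c), the total interaction of a new block with the revealed ones has conditional norm at most $CpN^{-2\theta}(\tau N)^\kappa N^{2H-1}=Cp\tau^\kappa$. Choose $\tau$ to make this at most $1/s$, and condition successively.
\end{proof}

For a law $\mu$ on $\Omega_m$, put $\hat\mu=v_m\mu/\mu(v_m)$. For $\Pi=\bigotimes_{j\le\ell}\mu_j$, put $\hat\Pi=\bigotimes_j\hat\mu_j$. If $\mu_j(v_{n_j}\e^{aL})\le K$ for all $j$, then Lemma~\ref{lem:blocks} applies to both $\Pi$ and $\hat\Pi$. Moreover, by \eqref{e:v},
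\begin{equation}\label{e:bias}
\Pi[v_nY\,|\,w^j]\le \ell^2K^\ell\, v_{n_j}(w^j)\,\hat\Pi[Y\,|\,w^j]\qquad\text{for }Y\ge0 .
\end{equation}

\begin{lemma}\label{lem:reweight}
Let $\Pi=\bigotimes_{j\le\ell}\mu_j$ with $\mu_j(v_{n_j}\e^{aL})\le K$, and let $I$ be associated with an interaction as in \eqref{e:factor}. There are $C,\tau>0$, depending on $a,K,\ell$, such that for $n\le\tau N$ and all $j$,
\begin{equation}\label{e:small}
\Pi\big[v_n|\e^I-1|\,\big|\,w^j\big]\le Cb_nv_{n_j}(w^j).
\end{equation}
Moreover, for $F\in\cF_n$, the functions $\Pi[F(\e^I-1)|w^j]$ and $\Pi[I|w^j]$ belong to $Cb_n\cF_{n_j}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}(b), $\|I\|_{\exp}\le Cb_n$ under $\hat\Pi[\,\cdot\,|w^j]$. Together with \eqref{e:bias}, this gives \eqref{e:small} and the first condition in the definition of $Cb_n\cF_{n_j}$.

Replace $w^j$ by $\tilde w^j$ with the same endpoint, and let $T\subset B_j$ be the set of times at which the path changes. Apply \eqref{e:inter} with $A''$ the common part of $A_j$ and $\tilde A_j$, and with $A'$ the union of the other blocks. We get
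\begin{equation}\label{e:change}
|I-\tilde I|\le C_*\sum_{l\ne j}\big(J(A_j|_T,A_l)+J(\tilde A_j|_T,A_l)\big).
\end{equation}
The time $t_{j-1}+i$ is at distance at least $i$ from the earlier blocks, and at least $n_j+1-i$ from the later ones. The first bound in Lemma~\ref{lem:blocks}(a) therefore gives $\|I-\tilde I\|_{\exp}\le Cb_n\sh_{n_j}(w^j,\tilde w^j)$ under $\hat\Pi[\,\cdot\,|w^j]$. Also $\pi_n(t_{j-1}+i)\le\pi_{n_j}(i)$, so
\[
|F(w)(\e^I-1)-F(\tilde w)(\e^{\tilde I}-1)|\le v_n(w)\Big(\sh_{n_j}(w^j,\tilde w^j)|\e^I-1|+|I-\tilde I|(\e^I+\e^{\tilde I})\Big).
\]
We conclude by \eqref{e:bias} and the Cauchy--Schwarz inequality. The statement on $\Pi[I|w^j]$ follows from the same bounds on $I$ and $I-\tilde I$.
\end{proof}

\subsection{Induction on scales}

The next proposition is the main estimate of the paper.

\begin{prop}\label{prop:scales}
There are $a,K,K',\tau_0>0$ and $M\ge3$ such that, for every $N$, every interaction $V$ and every $n\le\tau_0N$,
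\begin{equation}\label{e:apriori}
\nu_n(\e^{aL})\le4,\qquad \nu_n(v_n\e^{aL})\le K,\qquad \sD_n(\nu_n,\bP_n)\le K'b_n .
\end{equation}
Let $V'$ be a second interaction. Let $\mathcal R$ be the maximum of $\Pi(v_n|I-I'|)$ over all $n\le\tau_0N$ and all balanced decompositions of $n$ into $M$ blocks, where $\Pi$ is associated with $V$. Then, for every $k\ge1$,
\begin{equation}\label{e:stable}
\max_{n\le\tau_0N}\sD_n(\nu_n,\nu_n')\le C2^{-k}+C_k\big(\mathcal R^{1/2}+N^{-2\theta}\big).
\end{equation}
\end{prop}

\begin{proof}
Since $2\theta>\kappa$, we can fix $M\ge M_0\vee3$ with
\begin{equation}\label{e:M}
2C_0M^\kappa(2/M)^{2\theta}\le\tfrac12 .
\end{equation}
Take $n_0$ and $\delta$ from Lemma~\ref{lem:concat}, and put $n_*=Mn_0$ and $a=a_0\wedge n_*^{-1}$. We shall choose $K$, then $K'$, and finally $\tau_0$, with $K'\tau_0^{2\theta}\le\delta$. The third bound in \eqref{e:apriori} then implies $\nu_n(v_n)\le\bar v:=1+\sup_m\bP_m(v_m)$.

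We prove \eqref{e:apriori} by induction on $n$, for all interactions at once, including $V=0$. For $n<n_*$, decomposing into single steps shows that $d\nu_n/d\bP_n=1+O(N^{-2\theta})$. Moreover $aL\le1$. So \eqref{e:apriori} holds if $K\ge \e\bar v$ and $K'$ is large.

Let $n_*\le n\le\tau_0N$, and take a balanced decomposition into $M$ blocks. By the induction hypothesis and Lemma~\ref{lem:blocks}(b), for small $\tau_0$ every interaction satisfies $\|I\|_{\exp}\le\frac18$ under $\Pi$ and under $\hat\Pi$. In particular $\Pi(\e^I)\ge\frac34$ and $\Pi(\e^{2I})\le2$. By \eqref{e:v}, also $\Pi(v_n\e^{2I})\le2M^2\bar v^M$. Lemma~\ref{lem:khas} and the Cauchy--Schwarz inequality give
\[
\nu_n(\e^{aL})\le\tfrac43\sqrt2\sqrt2\le4,\qquad
\nu_n(v_n\e^{aL})\le\tfrac43\big(M^24^MK\big)^{1/2}\big(2M^2\bar v^M\big)^{1/2}.
\]
We fix $K$ so large that the last expression is at most $K$.

Now consider two interactions and $F\in\cF_n$. Write
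\[
\nu_n(F)=\frac{\Pi(F)+\Pi(F(\e^I-1))}{1+\Pi(\e^I-1)},
\]
and likewise for $\nu_n'$. Put $D=\max_j\sD_{n_j}(\nu_{n_j},\nu'_{n_j})$. Lemma~\ref{lem:concat} gives $|\Pi(F)-\Pi'(F)|\le C_0M^\kappa D$. Replacing one factor at a time and using Lemma~\ref{lem:reweight}, we get
\[
|\Pi(F(\e^I-1))-\Pi'(F(\e^{I'}-1))|\le\Pi(v_n|\e^I-\e^{I'}|)+Cb_nD .
\]
This also applies to $F=1$. The numerators are bounded and the denominators are at least $\frac34$. So for small $\tau_0$,
\begin{equation}\label{e:rec}
\sD_n(\nu_n,\nu_n')\le2C_0M^\kappa D+C\,\Pi(v_n|\e^I-\e^{I'}|).
\end{equation}

Take $V'=0$. By \eqref{e:M} and \eqref{e:small}, the right side is at most $\frac12K'b_n+C_1b_n$, where $C_1$ does not depend on $K'$. Choosing $K'\ge2C_1$ completes the induction.

For general $V'$, the Cauchy--Schwarz inequality and \eqref{e:bias} give
\[
\Pi(v_n|\e^I-\e^{I'}|)\le\mathcal R^{1/2}\,\Pi\big(v_n\e^{3|I|+3|I'|}\big)^{1/2}\le C\mathcal R^{1/2}.
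\]
Let $D_k$ be the maximum of $\sD_n(\nu_n,\nu_n')$ over $n\le(2/M)^k\tau_0N$, with $\max\emptyset=0$. By \eqref{e:rec} for $n\ge n_*$ and by \eqref{e:apriori},
\[
D_k\le2C_0M^\kappa D_{k+1}+C(\mathcal R^{1/2}+N^{-2\theta}),\qquad D_k\le2K'(2/M)^{2\theta k}.
\]
Iterating and using \eqref{e:M} proves \eqref{e:stable}.
\end{proof}

\section{On weak convergences}\label{sec:weak}

\subsection{Mollified disorder}

Fix a mollifier. For $\ep\in(0,1]$, let $\varphi_{N,\ep}$ be the probability on $\Z^{1+d}$ proportional to $\varphi_\ep(n/N,k/N^{1/\rho})$, and let $\varphi_{N,0}=\delta_0$. Define $Z^{(n)}_\ep(k)$ and $\cU_N^\ep$ as $Z^{(n)}_\omega(\hat\beta_N,k)$ and $\cU_N$, with $\varphi_{N,\ep}*\omega$ in place of $\omega$ everywhere, including in $\lambda_N$.

All statements below are for $N$ large, depending on $\ep$ and on the number of paths involved. Constants do not depend on $\ep$ unless indicated. We write $o(1)$ for a quantity with $\lim_{\ep\to0}\limsup_{N\to\infty}|o(1)|=0$, uniformly in $n\le N$ and in the decompositions considered.

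For a graph $A$, put $h_A^\ep=\hat\beta_N\varphi_{N,\ep}*\mathbf 1_A$ and $V^\ep(A)=\Lambda(h^\ep_A)$. Our assumptions are invariant under translations and time reversal. For estimates at a single point $(n,k)$, we may therefore reverse time and write $Z_\ep^{(n)}(k)=\bP_n(\e^{\omega(h^\ep_w)})$. For $\ep_1,\ep_2\in\{0,\ep\}$, let
\[
Q^{\ep_1,\ep_2}(A,A')=\E[\omega(h_A^{\ep_1})\omega(h_{A'}^{\ep_2})]
=\hat\beta_N^2\sum_{(i,x)\in A}\ \sum_{(j,y)\in A'}\tilde\gamma(i-j)(\tilde\chi*\Gamma)(x-y).
\]
Here $\tilde\gamma$ is $\gamma$ convolved zero, one or two times with the time marginal of $\varphi_{N,\ep}$, and $\tilde\chi$ is the corresponding convolution power of its space marginal. In \eqref{e:J} we take for $\chi$ the average of the three possible $\tilde\chi$.

The time marginal is bounded by $C/(\ep N)$ and supported in $[-C\ep N,C\ep N]$. Its convolution with $\bar\gamma$ is therefore at most $C\bar\gamma$. For $f=h_A^{\ep_1}$, $g=h_{A'}^{\ep_2}$ and $h\in\mathcal H_{N,R}$, condition (T) then gives
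\begin{equation}\label{e:second}
\begin{aligned}
\Lambda(h+f+g)-\Lambda(h+f)-\Lambda(h+g)+\Lambda(h)&=\int_0^1\!\!\int_0^1\Cov_{h+sf+tg}(\omega(f),\omega(g))\,ds\,dt\\
&=Q^{\ep_1,\ep_2}(A,A')+o(1)J(A,A').
\end{aligned}
\end{equation}
For large $N$ its absolute value is at most $C_*J(A,A')$, with $C_*$ independent of $\ep$ and $R$. Hence $V^0$ and $V^\ep$ are interactions. We denote the associated objects by $\nu_n^\ep$, $z_n^\ep$, $\Pi^\ep$. Note that $z_n^\ep=\E Z^{(n)}_\ep(k)$.

\begin{lemma}\label{lem:Q}
Consider one or two paths, cut into blocks of lengths $m\le\tau_0N$, whose increments are independent with laws $\hat\nu^0_m$. For any two distinct blocks $A,A'$ and any $\ep_1,\ep_2\in\{0,\ep\}$,
\[
\E|Q^{\ep_1,\ep_2}(A,A')-Q^{0,0}(A,A')|=o(1).
\]
The same holds with the laws $\nu_m^0$, since $\nu^0_m\le K\hat\nu_m^0$, as long as the number of blocks is bounded.
\end{lemma}

\begin{proof}
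Reveal the paths one after the other, each in increasing order. We may assume that $A=\{(i,x_i)\}$ precedes $A'=\{(j,y_j)\}$. By \eqref{e:basic}, every kernel $\sk$ satisfies
\[
N^{-2\theta}\,\E\sum_{i,j}|\sk(i,j)|(\chi*\bar\Gamma)(x_i-y_j)\le C\|\sk\|_*,\qquad \|\sk\|_*:=N^{1-2H}\max_{j\in\br N}\sum_{i\in\br N}|\sk(i,j)| .
\]
Both $N^{2-2H}\gamma([Nt])$ and $N^{2-2H}\tilde\gamma([Nt])$ are within $o(1)$ of $|t|^{2H-2}$ in $L^1[-1,1]$. Approximate the latter in $L^1$ by a continuous function, and then approximate this function of $t-s$ uniformly by a step function $f(s,t)$ that is constant on finitely many rectangles. In this way we can replace both $\gamma(i-j)$ and $\tilde\gamma(i-j)$ by $N^{2H-2}f(i/N,j/N)$, with an error in $\|\cdot\|_*$ that is arbitrarily small up to $o(1)$. So it suffices to prove, for subintervals $B,B'$ of the time intervals of $A,A'$, that
\begin{equation}\label{e:space}
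N^{-1-\kappa}\,\E\Big|\sum_{i\in B,\,j\in B'}(\Gamma-\tilde\chi*\Gamma)(x_i-y_j)\Big|=o(1).
\end{equation}
Recall that $\tilde\chi$ is supported in $\{|x|\le C\ep N^{1/\rho}\}$. Fix a small $\eta>0$.

\emph{Case} (R). For $|x|\ge\eta N^{1/\rho}$, we have $|\Gamma-\tilde\chi*\Gamma|(x)=o(1)N^{-\alpha/\rho}$ uniformly. For the other $x$ and small $\ep$, it is at most $C(\eta N^{1/\rho})^{\alpha'-\alpha}(G+\tilde\chi*G)(x)$. By \eqref{e:apriori}, the conditional mean of $\sum_jG(x-y_j)$ is at most $CN^{\kappa'}$ for every $x$. The left side of \eqref{e:space} is thus at most $o(1)+C\eta^{\alpha'-\alpha}$.

\emph{Case} (W). Let $\cN_B(x)=\#\{i\in B:x_i=x\}$ and $\Phi_B=N^{-1}\|\cN_B-\tilde\chi*\cN_B\|_{\ell^1}$. The conditional mean of $\#\{j:y_j=x\}$ is at most $CN^\kappa$ for every $x$. So the left side of \eqref{e:space} is at most $C\E\Phi_B$. Note that $\Phi_B$ is subadditive in $B$ and depends only on the increments in $B$.

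Suppose first that $r=|B|\le\eta N$. Cut $A$ into at most three blocks, one of which has time interval $B$. By \eqref{e:factor}, \eqref{e:bias} and \eqref{e:small}, the law of the increments in $B$ is at most $Cv_r\nu_r^0$. We have $N\Phi_B\le2r$, and changing one position changes $N\Phi_B$ by at most $4$. Thus $v_r\Phi_B\in(2r/N)\cF_r$. By \eqref{e:apriori} and Lemma~\ref{lem:walk}(i),(iv),
\[
\E\Phi_B\le C\bP_r(v_r\Phi_B)+C\eta^{2\theta}r/N=o(1)+C\eta^{2\theta}r/N .
\]
A general $B$ is a disjoint union of at most $2/\eta$ such intervals, so $\E\Phi_B\le o(1)+C\eta^{2\theta}$.

In both cases, letting $\eta\to0$ proves \eqref{e:space}.
\end{proof}

By \eqref{e:second}, the quantity $I$ associated with $V^\ep$ equals $\sum_{j<l}Q^{\ep,\ep}(A_j,A_l)+o(1)\cJ$, and similarly for $V^0$. Lemma~\ref{lem:Q}, Lemma~\ref{lem:blocks}(b) and \eqref{e:bias} show that $\mathcal R=o(1)$ for the pair $(V^0,V^\ep)$. Hence \eqref{e:stable} yields
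\begin{equation}\label{e:close}
\max_{n\le\tau_0N}\sD_n(\nu^0_n,\nu^\ep_n)=o(1).
\end{equation}

\subsection{$L^p$-bounds and removal of the mollification}

\begin{prop}\label{prop:L2}
For every $p\ge1$, uniformly in $n\le N$ and $k\in\Z^d$,
\[
\|\cU^\ep_N(n,k)\|_p\le C_p,\qquad |\log\E\,\cU_N^\ep(n,k)|\le C,\qquad \|\cU_N^\ep(n,k)-\cU_N(n,k)\|_2=o(1).
\]
The first two bounds also hold for $\ep=0$.
\end{prop}

\begin{proof}
\emph{Step 1: moments.} Let $p\ge2$ be an integer. Take $\tau\le\tau_0$ as in Lemma~\ref{lem:blocks}(c) with $s=2C_*$, and let $\ell=2\lceil2/\tau\rceil$. Every $n\le N$ can be cut into at most $\ell/2$ blocks of length at most $\tau N$. For any decomposition into at most $\ell$ such blocks, define
\begin{equation}\label{e:Zhat}
\hat Z_\ep=\frac{Z_\ep^{(n)}(k)}{\prod_jz^\ep_{n_j}}=\Pi^\ep\Big(\prod_j\e^{\omega(h^\ep_{A_j})-V^\ep(A_j)}\Big).
\end{equation}
For $\ep_1,\dots,\ep_p\in\{0,\ep\}$, let $A_{ij}$ be the $j$th block of the $i$th of $p$ paths. Then
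\begin{equation}\label{e:replica}
\E\prod_{i=1}^p\hat Z_{\ep_i}=\Big(\bigotimes_i\Pi^{\ep_i}\Big)\big(\exp I^{\ep_1,\dots,\ep_p}\big),\qquad
I^{\ep_1,\dots,\ep_p}=\Lambda\Big(\sum_{i,j}h^{\ep_i}_{A_{ij}}\Big)-\sum_{i,j}\Lambda(h^{\ep_i}_{A_{ij}}).
\end{equation}
By \eqref{e:second}, $|I^{\ep_1,\dots,\ep_p}|\le C_*\cJ$. Lemma~\ref{lem:blocks}(c) gives $\|\hat Z_\ep\|_p\le C_p$. Lemma~\ref{lem:blocks}(b) and Jensen's inequality give $\E\hat Z_\ep\ge c_p>0$.

\emph{Step 2: comparison.} We show that $\E[\hat Z_{\ep_1}\hat Z_{\ep_2}]=\E[\hat Z_0^2]+o(1)$, which implies
\begin{equation}\label{e:hatclose}
\|\hat Z_\ep-\hat Z_0\|_2=o(1).
\end{equation}
In \eqref{e:replica} with two paths, we replace the block laws $\nu^\ep_m$ by $\nu_m^0$ one at a time. Let $\Psi(w)$, $w\in\Omega_m$, be the expectation of $\exp I^{\ep_1,\ep_2}$ when the increments of the block being replaced are fixed at $w$. By Lemma~\ref{lem:blocks}(c), $0\le\Psi\le C$.

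Suppose that $w,\tilde w$ have the same endpoint and differ on a set $T$ of times. By \eqref{e:second}, the bound \eqref{e:change} holds for $I^{\ep_1,\ep_2}$, with the sum taken over all other blocks of both paths. Lemma~\ref{lem:blocks}(a),(c) and the Cauchy--Schwarz inequality give
\[
|\Psi(w)-\Psi(\tilde w)|\le C(|T|/N)^{2H-1}\le C\sh_m(w,\tilde w)^{2H-1}.
\]
For large $R$, the function $\Psi_R(w)=\inf\{\Psi(\tilde w)+R\sh_m(w,\tilde w):\tilde w_m=w_m\}$ lies in $R\cF_m$. Moreover,
\[
0\le\Psi-\Psi_R\le\sup_{y\ge0}(Cy^{2H-1}-Ry)\longrightarrow0\qquad(R\to\infty).
\]
By \eqref{e:close}, each replacement therefore costs $o(1)$.

Under $\Pi^0\otimes\Pi^0$, the difference $I^{\ep_1,\ep_2}-I^{0,0}$ is $o(1)$ in $L^1$, by \eqref{e:second} and Lemma~\ref{lem:Q}. Both exponentials are bounded in $L^2$, so their expectations differ by $o(1)$. This proves \eqref{e:hatclose}.

\emph{Step 3: normalization.} For $n+n'\le N$, decompose each of $n$ and $n'$ into at most $\ell/2$ blocks, and use the concatenated decomposition for $n+n'$. The products of the $z^\ep_{n_j}$ cancel in
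\[
\log z^\ep_{n+n'}-\log z_n^\ep-\log z^\ep_{n'},
\]
leaving three terms of the form $\pm\log\E\hat Z_\ep$. This expression is thus bounded. By \eqref{e:hatclose}, it differs by $o(1)$ from its value at $\ep=0$.

Apply Lemma~\ref{lem:additive} to $\log z_n^\ep$ and to $\log z_n^\ep-\log z_n^0$. It shows that $\log\E\,\cU^\ep_N(n,k)=\log z_n^\ep-\frac nN\log z_N^\ep$ is bounded, and is within $o(1)$ of its value at $\ep=0$. Since $\cU^\ep_N=(\E\,\cU^\ep_N)\,\hat Z_\ep/\E\hat Z_\ep$, the proposition follows.
\end{proof}

\subsection{Weak convergence of rescaled partition functions}

We use the following standard fact \cite[Theorem~3.2]{Bil}. If $Y_N^\ep\wc Y^\ep$ for each $\ep$, if $Y^\ep\wc Y$, and if $\E|Y_N^\ep-Y_N|=o(1)$, then $Y_N\wc Y$.

\begin{lemma}\label{lem:fixed}
Let $\ep>0$ and $(n_N/N,k_N/N^{1/\rho})\to(t,x)$. Then $Z_\ep^{(n_N)}(k_N)\wc U_\ep(t,x)$ and $\cU^\ep_N(n_N,k_N)\wc u_\ep(t,x)$. This holds jointly for finitely many points, values of $\ep$ and mollifiers.
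\end{lemma}

\begin{proof}
In rescaled coordinates, the covariances of the fields $N\hat\beta_N\varphi_{N,\ep}*\omega$ are bounded and converge locally uniformly to those of $\beta\dot W_\ep$. Take finitely many independent copies of $S$. By Skorohod's invariance principle and representation theorem \cite{Kal}, we may assume that the rescaled copies converge almost surely, at almost every time, to copies of $X$.

Given the walks, any linear combination of the corresponding exponents in \eqref{e:Z} has the form $\omega(h)$ with $h\in\mathcal H_{N,R}$. Its variance converges to the continuum one by bounded convergence. By Taylor's formula and (T), $\Lambda(h)-\frac12\Var\omega(h)\to0$, and $\Lambda(h)$ is bounded uniformly in the walks. So the exponents converge jointly in law to their continuum counterparts, and their exponential moments are bounded.

The average of the exponentials over $m$ independent walks approximates $Z_\ep^{(n_N)}(k_N)$ within $C_\ep m^{-1/2}$ in $L^2$. The same is true for $U_\ep(t,x)$. This proves the first convergence. The means converge by uniform integrability, which gives the second.
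\end{proof}

For all parameters satisfying \eqref{e:con} there is a \emph{reference model}. Its disorder is Gaussian with $\gamma=\bar\gamma$ and, in case (R), $\Gamma(k)=(1+|k|^2)^{-\alpha/2}$. These functions are positive definite, being mixtures of exponentials and of Gaussians. For $\rho<2$, its step is the lattice point nearest to $X_1$. For $\rho=2$, it is any symmetric aperiodic step with covariance $2c_\rho\mathrm{Id}$.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
We use the reference model. Let tildes refer to a second, possibly equal, mollifier. By Lemma~\ref{lem:fixed} and Fatou's lemma,
\[
\|u_\ep(t,x)-\tilde u_{\ep'}(t,x)\|_2\le\limsup_{N\to\infty}\big(\|\cU^\ep_N-\cU_N\|_2+\|\tilde\cU_N^{\ep'}-\cU_N\|_2\big),
\]
where the lattice fields are evaluated at $(n,k)=([Nt],[N^{1/\rho}x])$. By Proposition~\ref{prop:L2}, this tends to $0$ as $\ep,\ep'\to0$. The same proposition gives $\|u_\ep(t,x)\|_p\le C_p$ and $\E u_\ep(t,x)\ge c$. Hence $u(t,x)$ exists in every $L^p$, does not depend on the mollifier, and has positive mean. It also follows that $\cU_N(n,k)$ converges in law to $u(t,x)$, with all moments.

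For positivity, let $f\in C_c^\infty(\R^{1+d})$. The Cameron--Martin shift associated with $W(f)$ adds a bounded function to $\dot W$. It thus multiplies $u_\ep(t,x)$ by a factor between $\e^{-C_f}$ and $\e^{C_f}$, for all $\ep$. So the event $O=\{u(t,x)=0\}$ is invariant under the shift, up to a null set. This means that $\mathbf 1_O-\PP(O)$ is orthogonal to every $\e^{W(f)}$. These exponentials are total in $L^2$, so $\PP(O)\in\{0,1\}$. Since the mean is positive, $\PP(O)=0$.

Finally, let $t>0$, and let $f$ be $\hat\beta_NN^{-d/\rho}$ times the indicator of $\br N\times\{|y|\le2N^{1/\rho}\}$. Then $\Var\omega(f)\le C$. Gaussian integration by parts gives
\[
\E\big[\omega(f)Z_0^{(n)}(k)/z_n^0\big]=\nu^0_n\big(\E[\omega(f)\omega(h^0_w)]\big)\ge\frac cN\,\nu_n^0\big(\#\{i:|w_i|\le N^{1/\rho}\}\big).
\]
Decompose $n$ as in \eqref{e:Zhat}, with a first block of length $r=[\eta N]$. In the reference model $I\ge0$, and $\Pi^0(\e^I)\le C$. So the law of the first block under $\nu_n^0$ is at least $c\nu_r^0$. The proportion of $i\in\br r$ with $|w_i|\le N^{1/\rho}$ belongs to $\cF_r$. For small $\eta$, its mean is at least $\frac12$ under $\bP_r$, and hence at least $\frac14$ under $\nu_r^0$ by \eqref{e:apriori}. The variance of $Z_0^{(n)}(k)/z_n^0$ is therefore bounded below, and $\Var u(t,x)>0$.
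\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Joint convergence in law follows from Lemma~\ref{lem:fixed}, Theorem~\ref{thm:cont} and Proposition~\ref{prop:L2}. Moments converge by the $L^p$-bounds. It remains to prove tightness for Gaussian $\omega$. We drop the superscript $0$.

\emph{Step 1.} We claim that, for $n+r\le N$,
\begin{equation}\label{e:step}
\Big\|\cU_N(n+r,k)-\sum_yP_r(y)\,\cU_N(n,k+y)\Big\|_2\le C(r/N)^c .
\end{equation}
We may assume that $r/N$ is small. Use \eqref{e:Zhat} for $n+r$, with a first block of length $r$, and let $\check Z$ be obtained by deleting the factor $j=1$. By the computation in \eqref{e:replica}, $\|\hat Z-\check Z\|_2^2$ is an alternating sum of four expectations of exponentials. The exponents differ only by terms $Q(A,A')$ in which $A$ is a first block. Lemma~\ref{lem:blocks}(a),(c) gives $\|\hat Z-\check Z\|_2^2\le C(r/N)^{2H-1}$.

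This proves \eqref{e:step} with $\e^{f(r)}\nu_r(w_r=y)$ in place of $P_r(y)$, where $f(r)=\log z_r-\lambda_Nr$. By \eqref{e:apriori}, the law of $w_r$ is within $Cb_r$ of $P_r$ in $\ell^1$. Also $|f|\le C$ by Proposition~\ref{prop:L2}, and $|f(2r)-2f(r)|\le Cb_r$ for $2r\le\tau_0N$ by \eqref{e:factor} and \eqref{e:small}. Iterating $|f(r)|\le\frac12|f(2r)|+Cb_r$ gives $|f(r)|\le C(r/N)^c$. This proves \eqref{e:step}.

\emph{Step 2.} Let $\mathbb G$ be the subgroup of $\Z^{1+d}$ generated by the points $(-1,y)$ with $P_1(y)>0$. It has finite index. Take distinct points $(n,k),(n',k')$ in one coset of $\mathbb G$, with $n\le n'$ and
\[
\eta:=(n'-n)/N+|k'-k|/N^{1/\rho}\le1 .
\]
Put $r=\lceil\eta^{(1\wedge\rho)/2}N\rceil$. If $n\ge r$, apply \eqref{e:step} to go from each point back to time $n-r$, and compare the two kernels by Lemma~\ref{lem:walk}(iii). If $n<r$, go back to time $0$, where $\cU_N=1$. In both cases $Y=\cU_N(n,k)-\cU_N(n',k')$ satisfies $\|Y\|_2\le C\eta^c$.

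\emph{Step 3.} Let a superscript $[m]$ denote the projection on the $m$th Wiener chaos of $\omega$. For $s\ge1$, \eqref{e:factor} and Lemma~\ref{lem:blocks}(b),(c) give
\[
\sum_ms^m\|\cU_N(n,k)^{[m]}\|_2^2=(\E\,\cU_N(n,k))^2\,(\nu_n\otimes\nu_n)\big(\e^{sQ(w,w')}\big)\le C_s .
\]
By hypercontractivity \cite[Chapter~5]{Jan} and the Cauchy--Schwarz inequality, for $p\ge2$,
\[
\|Y\|_p^2\le\sum_m(p-1)^m\|Y^{[m]}\|_2^2\le\|Y\|_2\Big(\sum_m(p-1)^{2m}\|Y^{[m]}\|_2^2\Big)^{1/2}\le C_p\eta^c,
\]
with $c$ independent of $p$. By Kolmogorov's criterion, the restriction of $\cU_N$ to each coset of $\mathbb G$ is asymptotically equicontinuous in probability on rescaled compact sets.

By the joint convergence already proved, the values at lattice points approximating the same $(t,x)$ have differences tending to $0$ in probability, whatever their cosets. Applying this on a finite net gives asymptotic equicontinuity on the whole lattice, and hence tightness.
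\end{proof}

\subsection{The partition function without normalization}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Let $m(t)=\E u(t,0)$. In the reference model, cut a path of length $2n\le\tau_0N$ into two halves. By Jensen's inequality, Lemma~\ref{lem:reweight} and \eqref{e:apriori},
\[
\log z_{2n}-2\log z_n\ge\Pi(I)\ge\bP_{2n}(I)-Cb_n^2 .
\]
For large $n$, the local limit theorem gives
\[
\bP_{2n}(I)=\hat\beta_N^2\sum_{1\le i\le n<j\le2n}\gamma(j-i)\,\E\Gamma(S_{j-i})\ge cb_n .
\]
Letting $N\to\infty$, we find for every $\theta$ and all small $t>0$ that
\begin{equation}\label{e:superadd}
\frac{\log m(2t)}{2t}-\frac{\log m(t)}t\ge c\,t^{2\theta-1}.
\end{equation}
If $\theta\le\frac12$, summing over dyadic $t$ shows that $2^j\log m(2^{-j})\to-\infty$.

Now take any model satisfying the assumptions. By Jensen's inequality $z_n\ge1$, so $\E\,\cU_N([Nt],0)\ge\e^{-N\lambda_Nt}$. Theorem~\ref{thm:main} gives $\liminf_NN\lambda_N\ge-t^{-1}\log m(t)$ for every $t\in(0,1]$. Thus $N\lambda_N\to\infty$. Since $\e^{-N\lambda_N}Z_N\wc u(1,x)$ and $u(1,x)>0$ almost surely, (a) follows.

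(b) Let $\mathcal E_\ep=\omega(h_S^\ep)$, for a walk of length $N$. Under either (T) or \eqref{e:SG}, we have $\Lambda(2h^\ep_w)\le CJ(w,w)$, also for $\ep=0$. The function $V(A)=CJ(A,A)$ is an interaction; let $\bar z_n$ be its partition function. We have $\log\bar z_1\le Cb_1$. For $2\le n\le\tau_0N$, \eqref{e:factor} and \eqref{e:small} give
\[
\log\bar z_n\le\log\bar z_{[n/2]}+\log\bar z_{n-[n/2]}+Cb_n .
\]
Since $2\theta>1$, induction yields $\log\bar z_n\le C'b_n$. By Lemma~\ref{lem:blocks}(c), $\bar z_N\le C$. Therefore $\E\,\e^{2\mathcal E_\ep}\le C$, also for $\ep=0$.

Next, for $\ep_1,\ep_2\in\{0,\ep\}$,
\[
\E[\mathcal E_{\ep_1}\mathcal E_{\ep_2}]=\hat\beta_N^2\sum_{i,j\in\br N}\tilde\gamma(i-j)\,\E(\tilde\chi*\Gamma)(S_i-S_j).
\]
By Lemma~\ref{lem:walk}(i), the summand is $O((1+|i-j|)^{2\theta-2})$. So the terms with $|i-j|\le\eta N$ contribute $O(\eta^{2\theta-1})$. By \eqref{e:LLT}, and since $\mathbb L_r$ runs periodically through all cosets of $\mathbb L$, the other terms contribute
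\[
\beta^2\iint_{[0,1]^2\cap\{|t-s|>\eta\}}|t-s|^{2H-2}\,\E\Gamma_\infty(X_t-X_s)\,ds\,dt+o(1).
\]
The integral does not depend on $\ep_1,\ep_2$. Hence $\|\mathcal E_\ep-\mathcal E_0\|_2=o(1)$, and
\[
\E|Z_\ep^{(N)}(k)-Z_0^{(N)}(k)|\le\|\mathcal E_\ep-\mathcal E_0\|_2\,\|\e^{\mathcal E_\ep}+\e^{\mathcal E_0}\|_2=o(1).
\]

Lemma~\ref{lem:fixed} also holds under \eqref{e:SG}. Indeed, the function $h$ in its proof satisfies $|h|\le C_\ep N^{-\theta-1/\rho}$. So $\omega(h)$ is a sum over $k$ of independent sub-Gaussian variables, whose parameters satisfy $\max_k\sigma_k^2\le C_\ep N^{-1/\rho}$ and $\sum_k\sigma_k^2\le C_\ep$. Lyapunov's theorem gives the Gaussian limit, and the exponential moments remain bounded.

Finally, let $\mathscr H$ be the Hilbert space of the noise. By \cite[Section~2.2]{RSW} and \cite{Song}, for $\theta>\frac12$ the space-time occupation measure $\varrho$ of $s\mapsto(t-s,x+X_s)$, $s\le t$, belongs to $\mathscr H$. Moreover $\|\varrho\|_{\mathscr H}^2$ has all exponential moments, and $u^{\rm Str}(t,x)=\E_X\e^{\beta W(\varrho)}$. Convolution with $\varphi_\ep$ is a contraction of $\mathscr H$ that converges strongly to the identity. So $U_\ep(t,x)\to u^{\rm Str}(t,x)$ in $L^1$, and both claims of (b) follow.
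\end{proof}

\appendix
\section{Miscellaneous results}\label{sec:app}

Let $\mathbb L$ be the group generated by the differences of possible steps. By \eqref{e:walk} it has finite index $\iota$ in $\Z^d$. The variable $S_r$ takes its values in a single coset $\mathbb L_r$. Since the steps generate $\Z^d$, these cosets run periodically through $\Z^d/\mathbb L$. Let $g$ be the density of $X_1$, and put
\begin{equation}\label{e:gr}
g_r(x)=\iota\,r^{-d/\rho}g(r^{-1/\rho}x)\mathbf 1_{\mathbb L_r}(x).
\end{equation}
The local limit theorem of Gnedenko and Rva\v ceva \cite{Rva} states that
\begin{equation}\label{e:LLT}
\sup_xr^{d/\rho}|P_r(x)-g_r(x)|\to0\qquad(r\to\infty).
\end{equation}
We also use the classical bounds $|\nabla^jg(x)|\le C(1+|x|)^{-d-\rho}$ for $j\le2$. For $j=0$ see \cite{BG}. The other cases follow because $\nabla g(x)$ is $-2\pi x$ times the corresponding radial density in dimension $d+2$.

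Let $\psi$ be the characteristic function of a step. By \eqref{e:walk}, $1-\psi(\xi)\sim c_\rho|\xi|^\rho$ at $0$. Moreover, $\psi\ne1$ outside $2\pi\Z^d$, and $|\psi|<1$ outside the dual lattice $\mathbb L^*=\{\xi:\xi\cdot\mathbb L\subset2\pi\Z\}$.

\begin{lemma}\label{lem:walk}
\begin{itemize}
\item[(i)] $\PP(|S_r|>Rr^{1/\rho})\le CR^{-\rho}$, the variables $v_r(S_r)$ are uniformly integrable, and $\|P_r-g_r\|_{(r)}\to0$. Also $\E\,G(S_r-x)\le Cr^{-\alpha'/\rho}$ and $\E\,\bar\Gamma(S_r-x)\le Cr^{-\alpha/\rho}$ for all $x$.
\item[(ii)] Let $\sigma$ be a signed measure of total mass zero on one coset of $\mathbb L$, symmetric if $\alpha>1$. Then $\|\sigma*g_r\|_{(r)}\le Cr^{-\alpha/\rho}\sum_y|y|^\alpha|\sigma(y)|$.
\item[(iii)] If $r\le r'$ and $k+\mathbb L_{r'}=\mathbb L_r$, then $\|P_r-P_{r'}(\cdot-k)\|_{\ell^1}\le C\big(|k|r^{-1/\rho}+(r'-r)/r\big)^c$.
\item[(iv)] In case {\rm(W)}, let $r\le N$ and $\cN(x)=\#\{i\in\br r:S_i=x\}$. If $\tilde\chi$ is a probability supported in $\{|x|\le C\ep N^{1/\rho}\}$, then $\E\|\cN-\tilde\chi*\cN\|_{\ell^1}\le C'\ep^cN$.
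\end{itemize}
\end{lemma}

\begin{proof}
(i) The tail bound follows from $|1-\psi(\xi)^r|\le Cr|\xi|^\rho$ and the truncation inequality for characteristic functions. As $\alpha<\rho$, it gives uniform integrability. Together with \eqref{e:LLT}, it gives the convergence in $\|\cdot\|_{(r)}$. The last two bounds follow from $P_r\le Cr^{-d/\rho}$, by separating $|S_r-x|\le r^{1/\rho}$ from its complement.

(ii) Let $\tilde g(x)=r^{-d/\rho}g(r^{-1/\rho}x)$ on $\Z^d$. Then $|\sigma*g_r|\le\iota|\sigma*\tilde g|$, and $\sigma*\tilde g=\sum_y\sigma(y)\Delta_y$, where
\[
\Delta_y=\tilde g(\cdot-y)-\tilde g\quad(\alpha\le1),\qquad \Delta_y=\tfrac12\big(\tilde g(\cdot-y)+\tilde g(\cdot+y)\big)-\tilde g\quad(\alpha>1).
\]
In both cases $\|\Delta_y\|_{(r)}\le C|y|^\alpha r^{-\alpha/\rho}$. This follows from Taylor's formula if $|y|\le r^{1/\rho}$, and from \eqref{e:v} otherwise.

(iii) Let $\eta$ be the quantity in parentheses; we may assume $\eta\le1$. The function $|\psi(\xi)|^r|1-\e^{i\xi\cdot k}\psi(\xi)^{r'-r}|$ is $\mathbb L^*$-periodic. On a fundamental cell centered at $0$, it is at most $C\e^{-cr|\xi|^\rho}(|k||\xi|+(r'-r)|\xi|^\rho)$. By Fourier inversion, the two laws differ pointwise by at most $C\eta r^{-d/\rho}$. By (i), their $\ell^1$-distance is at most $C(R^d\eta+R^{-\rho})$ for all $R\ge2$. Optimize in $R$.

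(iv) Summing geometric series gives, for $|\xi|\le\pi$,
\[
\E\Big|\sum_{j\le r}\e^{i\xi S_j}\Big|^2\le \frac{Cr}{|1-\psi(\xi)|}\le CN|\xi|^{-\rho}.
\]
By Parseval's identity,
\[
\E\|\cN-\tilde\chi*\cN\|_{\ell^2}^2\le CN\int_\R\big(1\wedge\ep^2N^{2/\rho}\xi^2\big)|\xi|^{-\rho}d\xi=C\ep^{\rho-1}N^{2-1/\rho}.
\]
Use the Cauchy--Schwarz inequality on $\{|x|\le RN^{1/\rho}\}$ and (i) outside this set. For large $R$, this bounds the expected $\ell^1$-norm by $CN(R^{1/2}\ep^{(\rho-1)/2}+R^{-\rho})$. Optimize in $R$.
\end{proof}

The last lemma is an elementary case of the stability of Cauchy's functional equation.

\begin{lemma}\label{lem:additive}
Let $f:\{0,\dots,N\}\to\R$ satisfy $|f(n+n')-f(n)-f(n')|\le\eta$ whenever $n+n'\le N$. Then $|f(n)-\frac nNf(N)|\le3\eta$ for all $n$.
\end{lemma}

\begin{proof}
Subtracting a linear function, we may assume $f(N)=0$. Let $m=\max|f|$. For $n\le N/2$, we have $|f(n)|\le(m+\eta)/2$. For $n>N/2$, we have $|f(n)|\le|f(N-n)|+\eta$. Hence $m\le(m+3\eta)/2$.
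\end{proof}

\end{document}
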